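# Meridionally incompressible surfaces of every genus in (1,2)-knot complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eudave-Muñoz described the closed meridionally incompressible surfaces of genus two in complements of (1,2)-knots. We remove the restriction on the genus. The side of such a surface that misses the knot is a stack of blocks from a short list, all but at most four of them products. The blocks satisfy intersection conditions on curves in surfaces of Euler characteristic at least −2. Conversely, these conditions imply incompressibility on that side. The method applies to bridge positions of every genus and bridge number.

## 1. Introduction

A knot $K\subset S^3$ is a *$(g,b)$-knot* if it has a position with at most $b$ bridges with respect to a Heegaard surface of genus $g$. Let $S\subset S^3-K$ be a closed connected surface of positive genus. It splits $S^3$ into two compact pieces $X\supset K$ and $W$. The surface is *meridionally incompressible* if both of the following hold.

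- **(W)** $S$ is incompressible in $W$.
- **(X)** $K$ meets every compressing disk of $S$ in $X$ at least twice.

### Previous results

For (1,1)-knots, Eudave-Muñoz [E1] described these surfaces in every genus.

For (1,2)-knots he treated genus one and two [E2]. His Theorem 3.1 says that a surface of genus two is of one of nine types. He proves (W) for these types, except in one subcase that is left undecided. He obtains (X) by hypothesis or from wrapping conditions on $K$. A single (1,2)-knot can have such surfaces of unbounded genus [EN, E2], and he remarks that a description in all genera may be difficult.

For 3-bridge knots, Ozawa [O] treated genus two. Taylor and Tomova [TT] extended the case of tori to all $(1,b)$-knots by proving a Schubert inequality. They discuss higher genus as an open direction. I know of no description in genus three or more for (1,2)-knots or for 3-bridge knots.

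### Blocks and stacks

All manifolds are compact and orientable. A *curve* in a surface is an embedded circle or a properly embedded arc. It is *essential* if it neither bounds nor cuts off a disk. A circle is *peripheral* if it is parallel to a boundary circle.

A *half-block* on a connected surface $Y$ is a manifold $C$ obtained from $Y\times[0,1]$ by attaching 2-handles along disjoint circles in $Y\times1$, and 3-handles along some of the resulting spheres. We identify $Y$ with $Y\times0$. Unless stated otherwise, 3-handles are cancelled against 2-handles whenever possible.

The boundary of $C$ consists of $Y$, the *wall* $\partial Y\times[0,1]$, and a remaining part $F$, the *face*. Part of the data is a compact subsurface $Z\subset\operatorname{int}F$. Its components are the *gates*. The closures of the components of $F-Z$ are the *terraces*.

A *block* is a union $B=C^-\cup_YC^+$ of a lower and an upper half-block. We call $Y$ its *middle surface* and put $Z=Z^-\cup Z^+$.

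A *stack* is a connected manifold made of finitely many blocks. Each upper gate $G$ is joined to a lower gate of another block by a *column* $G\times I$, and every gate is used once. The boundary of a stack consists of terraces and vertical annuli.

An essential curve in $Y$ is an *up curve* if it is

- a circle bounding a disk in $C^+$, or
- an arc cobounding a disk in $C^+$ with an arc in $(\text{wall}\cup F^+)-Z^+$.

*Down curves* are defined in the same way using $C^-$. If $C^+$ is a product, we identify $F^+$ with $Y$. The up curves are then the essential arcs that can be isotoped off $Z^+$.

A block is **taut** if it satisfies three conditions.

- **(T0)** No gate or terrace is a disk or a sphere.
- **(T1)** Every up curve meets every down curve.
- **(T2)** If $C^-$ is a product, every up curve other than a peripheral circle meets $\partial Z^-$ in at least four points. The same holds with up and down exchanged.

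Let $f$ be a Morse function on a closed 3-manifold with $c_i$ critical points of index $i$, and put $g(f)=c_1-c_0+1$. We call $f$ a *$(g,b)$-function* for $K$ if $g(f)\le g$, no critical point lies on $K$, and $f|K$ is Morse with at most $b$ maxima. By Lemma 1 below, $K$ has such a function exactly when it is a $(g,b)$-knot. A regular level of a (1,2)-function consists of spheres and at most one torus.

A stack is *level* for $f$ if:

- $f$ is constant on each middle surface and each face;
- $f$ is the projection to an interval on each wall and each column;
- $f$ induces the handle structure of each half-block, with $C^+$ above $Y$ and $C^-$ below.

### Results

**Theorem A.** *Let $K$ be a (1,2)-knot and $S$ a meridionally incompressible surface of any genus. After an isotopy of $S$ in $S^3-K$, the manifold $W$ is a level stack for some (1,2)-function of $K$, and each block is of one of three types.*

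**I.** *A solid torus. Here $Y$ is a torus, one half is a solid torus, and the other is a product. The gates are $k$ annuli, each winding $p$ times longitudinally, with $kp\ge2$.*

**II.** *A product $Y\times I$, where $Y$ is an annulus, a pair of pants, a four-holed sphere, or a torus with one or two holes. The circles of $\partial Z^\pm$ are essential in $Y$. Every essential arc missing $Z^+$ meets every essential arc missing $Z^-$. An essential arc missing one of $Z^\pm$ meets the boundary of the other at least four times.*

**III.** *Here $Y$ is a four-holed sphere or a two-holed torus. One or both halves have a single 2-handle, and any other half is a product. The attaching circle $c$ is non-peripheral in the four-holed sphere and non-separating in the two-holed torus, so the resulting face consists of annuli. The circles of $\partial Z^\pm$ are essential in the faces, and (T1) and (T2) hold. Up to isotopy, the curves belonging to a half with a handle are the essential curves of $Y$ that miss $c$ and, in the face, either are inessential or span an annulus containing no gate.*

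*At most two blocks are of type I, and at most two are of type III. Conversely, every stack of blocks of types I–III has incompressible boundary.*

So the pairs consisting of a (1,2)-knot and a meridionally incompressible surface are exactly those obtained as follows.

1. Choose $f$ on $S^3$ with $g(f)\le1$.
2. Choose a level stack $W$ of blocks of types I–III with connected boundary $S$.
3. Choose a knot outside $W$ that has at most two maxima and satisfies (X).

The conditions in II are simple for small $Y$.

- For an annulus, they say that there are at least two gates.
- For a pair of pants, they say that each boundary circle is parallel to at least two circles of $\partial Z^+\sqcup\partial Z^-$ (see §5).
- For a one-holed torus with one non-separating annular gate on each side, they say that the two slopes intersect at least twice. This is the condition of [E1].

Theorem A is derived from a result for all bridge positions.

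**Theorem B.** *Let $K$ be a $(g,b)$-knot and $S$ a meridionally incompressible surface. After an isotopy of $S$ in $S^3-K$, the manifold $W$ is a level stack of taut blocks for some $(g,b)$-function of $K$. Every middle surface satisfies*
$$\operatorname{genus}(Y)\le g,\qquad \chi(Y)\ge 2-2g-b .$$
*Conversely, every stack of taut blocks has incompressible boundary, and its gates are incompressible and $\partial$-incompressible.*

The bounds do not depend on the genus of $S$. The same blocks also detect (X). Let $\tilde X$ be the preimage of $X$ in the double cover of $S^3$ branched over $K$.

**Theorem C.** *Let $K$ be a prime $(g,b)$-knot. Then $S$ is meridionally incompressible if and only if $W$ and $\tilde X$ are homeomorphic to stacks of taut blocks with $\chi(Y)\ge2-2g-b$ and $\chi(Y)\ge 2(2-2g-b)$ respectively.*

We also obtain the list of blocks for 3-bridge knots in every genus (Corollary 7), and we decide the subcase left open in [E2] (Proposition 9).

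There are limits to what is claimed. Stacks are not unique. For (X) we give the criterion of Theorem C, not a short list. In genus two, Theorem A is a different description from the nine types, which we neither use nor rederive.

**Sources of the method.** The simplifying moves adapt Scharlemann–Thompson thin position [ST]. Condition (T1) is Casson–Gordon strong irreducibility [CG] in its form for surfaces with boundary [BSS], and Lemma 2 is a labelling argument in the style of Gabai [G]. Thin and thick levels on the two sides of an incompressible surface appear in [IOR]. The number $g(f)$ corresponds to the net genus in [TT], where thinning relative to an essential surface is also used. In our proof every move either shrinks $W$ or changes $f$ inside $W$, so the maxima of $K$ are never disturbed.

## 2. Height functions

We always perturb Morse functions to have distinct critical values. We use rearrangement and cancellation of critical points as in [M].

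**Lemma 1.** *Let $f$ be a Morse function on a rational homology sphere $M$.*

(a) *Exactly $g(f)$ critical points raise the total genus of the level, and exactly $g(f)$ lower it. In particular, every regular level has total genus at most $g(f)$.*

(b) *A knot in $S^3$ is a $(g,b)$-knot if and only if it has a $(g,b)$-function.*

(c) *If $M=S^3$ and $g(f)=1$, the torus components of levels form one monotone path in the Reeb graph, and each of them compresses on both sides.*

*Proof.* (a) The Reeb graph is the space of components of levels. It is a tree, because closed orientable surfaces separate $M$. It has $c_0+c_3$ leaves, hence $c_0+c_3-2$ trivalent vertices. The other critical points of index 1 or 2 are those that change the genus. Since $c_2-c_3=c_1-c_0$, there are $2g(f)$ of them. Half raise the genus and half lower it.

(b) A bridge position gives such a function. Conversely, push each extremum of $f|K$ along a generic gradient line into a small ball about an extremum of $f$. This creates no new extrema on $K$.

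Choose a gradient-like field tangent to $K$ outside these balls and generic elsewhere. Using this field, rearrange the critical points so that those of index at most 1 lie below the others. A level between the two groups is a Heegaard surface of genus $g(f)$. The knot is in bridge position with respect to it, with at most $b$ bridges. Stabilize if $g(f)<g$.

(c) By (a), the tori form a monotone path from the genus-raising point to the genus-lowering point. Along this path a torus changes only by absorbing or splitting off a sphere. That replaces one disk in the torus by another, which in $S^3$ is an isotopy respecting the two sides. The lowest torus compresses downward and the highest compresses upward. ∎

## 3. Taut stacks have incompressible boundary

If the face of a half-block $C$ has no sphere component, then $C$ is a compression body: it is $F\times I$, or a ball, with 1-handles attached. In that case $C$ is irreducible, $F$ is $\pi_1$-injective, and the attaching circles of the 2-handles are essential in $Y$.

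**Lemma 2.** *Let $B$ be a block satisfying (T1) and (T2) whose faces have no sphere component. Then every compressing disk of $\partial B$ meets $\partial Z$ in at least four points.*

*Proof.* The number of intersections is even. Suppose a compressing disk $D$ has at most two. We may assume that $\partial D$ crosses the walls in vertical arcs.

Let $\Theta^\pm$ be the union of $F^\pm$ with a graph that has one edge dual to each 2-handle of $C^\pm$. The complement of $\Theta^-\cup\Theta^+$ is a product $Y\times(-1,1)$, with levels $Y_t$. Put $D$ in general position with respect to the graphs and the levels.

*Claim: for each regular $t$, some component of $D\cap Y_t$ is an up curve or a down curve.*

Suppose first that all components are inessential in $Y_t$. Surger $D$ along innermost disks, and then along outermost half-disks, of $Y_t$. This gives disks missing $Y_t$. Their boundaries are trivial in $\partial B$, because the faces are $\pi_1$-injective in the half-blocks. But $\partial D$ is a band sum of these boundaries, so it is null-homotopic in $\partial B$, a contradiction.

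So some component is essential in $Y_t$. If there is an essential circle, let $a$ be one that is innermost in $D$, bounding $D_a\subset D$.

Otherwise the essential arcs cut $D$ into regions, at least two of which are adjacent to only one such arc. The set $\partial D\cap Z$ is at most one arc and misses $Y_t$. So one of these regions, $D_a$, misses $Z$. Let $a$ be the essential arc adjacent to it.

In either case, surger away the inessential curves of $D_a\cap Y_t$ as before, keeping the piece that contains $a$. The resulting disk lies on one side of $Y_t$ and misses $Z$. This proves the claim.

The curves of $D\cap Y_t$ just before and just after a tangency can be made disjoint in $Y$. For a saddle, they are push-offs of the singular level set to the two sides of $D$. Hence (T1) and the claim imply that every regular level contains an up curve, or every regular level contains a down curve. By symmetry assume the first, and let $u\subset D\cap Y_t$ be an up curve with $t$ close to $-1$.

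If $C^-$ has a 2-handle, then $u$ misses a small meridian of the dual edge. That meridian is a down curve, contradicting (T1).

So $C^-$ is a product, and $u$ is a copy of a component of $\partial D\cap F^-$. It meets $\partial Z^-$ at most twice, so by (T2) it is a peripheral circle. Thus $\partial D$ is parallel in $\partial B$ to a circle of $\partial F^+$ that is null-homotopic in $C^+$. That circle bounds a disk component of $F^+$. So $\partial D$ is trivial in $\partial B$, a contradiction. ∎

Call a 3-manifold $B$ with a subsurface $Z\subset\partial B$ *good* if every circle of $\partial Z$ is essential in $\partial B$ and the conclusion of Lemma 2 holds. A taut block is good: by (T0) its faces have no sphere component, and $\partial B$ is a union of gates, terraces and annuli, none of which is a disk.

**Lemma 3.** *Let $N$ be obtained by gluing good pairs along the components of their subsurfaces $Z$. Then $\partial N$ is incompressible, and the gluing surfaces are incompressible and $\partial$-incompressible.*

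*Proof.* Let $D$ be a proper disk in a piece $B$ with $|\partial D\cap\partial Z|\le2$. Then $\partial D$ bounds a disk in $\partial B$, and this disk contains no circle of $\partial Z$.

So if $\partial D$ lies in $Z$ or in $\partial B-Z$, it is trivial there. If it meets $Z$ in one arc, that arc is inessential in $Z$. Hence the union of the gluing surfaces is incompressible and $\partial$-incompressible, and so is each component.

A compressing disk of $\partial N$ could therefore be surgered to one that lies in a single piece and misses $Z$. We have just seen that there is none. ∎

This proves the converse part of Theorem B.

## 4. Existence of taut stacks

A half-block is *exposed* if each of its terraces meets $\partial F$. It is *trivial* if it is a product and $Z$ is the complement of a collar of $\partial F$. A block or stack is exposed if all its half-blocks are. We need two preliminary lemmas.

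**Lemma 4.** *Let $C$ be an upper half-block whose face has no sphere component, and let $a$ be an up curve.*

- *If $a$ is a circle, it is an attaching circle of some handle structure on $C$, allowing one extra cancelling pair of handles.*
- *If $a$ is an arc, then for some handle structure $a$ misses the attaching circles and $a\times1$ misses $Z$.*

*Proof.* Let $\Delta$ be a disk for $a$. If $a$ is an arc, arrange that $\partial\Delta$ crosses the wall in two vertical segments.

Consider systems $\mathcal E$ of disks with boundary in $Y$ that cut $C$ into $F\times I$, or into one ball if $F=\emptyset$. Choose one meeting $\Delta$ minimally. By irreducibility there are no circles of intersection.

Suppose there is an arc of intersection. Take an outermost one in $\Delta$, cutting off a subdisk whose other boundary arc lies in $a$. Surger the corresponding disk $E\in\mathcal E$ along this subdisk. In $C$ cut along $\mathcal E$, one of the two resulting disks cuts off a ball containing exactly one of the two copies of $E$. This disk is isotopic to $E$ in $C$ cut along $\mathcal E-\{E\}$, so it can replace $E$. That lowers the intersection number, a contradiction.

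So $\Delta$ lies in $F\times I$ or in the ball. If $a$ is a circle, $\Delta$ cuts off a ball there and can be added to the system. If $a$ is an arc, $\Delta$ is a disk in $F\times I$ crossing $\partial F\times I$ in two vertical segments. It is therefore vertical for a suitable product structure. ∎

**Lemma 5.** *Let $B$ be an exposed block with no trivial half and no disk or sphere gate, and suppose $Y$ is not a disk. Then (T1) implies (T2).*

*Proof.* Suppose $C^-$ is a product. The circles of $\partial Z^-$ are essential in $Y$, since an innermost trivial one would bound a disk gate or a terrace missing $\partial Y$. As $C^-$ is not trivial, it has a terrace $R$ that is not a collar. This terrace contains an essential arc of $Y$, so there is a down arc.

Let $u$ be an up curve, not a peripheral circle, with $|u\cap\partial Z^-|\le2$. If $u\subset Z^-$, it misses a down arc, contradicting (T1). If $u$ is any other circle, it meets a terrace. Band it to $\partial Y$ along a path in that terrace. Since $u$ is not peripheral, this gives an essential up arc with the same intersections with $\partial Z^-$.

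So assume $u$ is an arc. If it misses $Z^-$, a parallel copy is a down arc disjoint from it, contradicting (T1). Otherwise $u$ meets the terraces in two segments, each running from $\partial Y$ to $\partial Z^-$.

Choose an essential arc $d\subset Y-Z^-$ meeting these segments minimally. If it meets one, cut $d$ at the intersection point nearest $\partial Y$, and lead both new ends to $\partial Y$ along the segment. One of the two new arcs is essential and has fewer intersections. So $d$ misses $u$, again contradicting (T1). ∎

The next proposition contains the rest of Theorem B. It applies to $W$, which is irreducible because its complement in $S^3$ is connected.

**Proposition 6.** *Let $M$ be a rational homology sphere. Let $K\subset M$ be a knot, or the empty set, with a $(g,b)$-function. Let $N\subset M-K$ be a connected irreducible 3-manifold, not a ball, whose boundary is non-empty and incompressible in $N$. After an isotopy in $M-K$, the manifold $N$ is a level stack of taut blocks for some $(g,b)$-function.*

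*Suppose moreover that every compressing disk of $\partial N$ in $M$ meets $K$ at least twice. Then every middle surface has genus at most $g$ and $\chi\ge2-2g-b$.*

*Proof.* Any handle structure on a level half-block is induced by a Morse function that agrees with $f$ near the boundary of the half-block. Substituting this function changes neither $g(f)$ nor $f|K$. So we may rechoose handle structures freely.

**Step 1. An exposed level stack.** Perturb $\partial N$ so that it misses the critical points of $f$ and $f|\partial N$ is Morse.

Suppose $f|\partial N$ has a local maximum with $N$ above it. In local coordinates $N=\{z\ge0\}$ and $f=z-x^2-y^2$. Create a cancelling pair of critical points on the $z$-axis, of index 2 inside $N$ and index 3 outside, so that near the origin
$$f=z^3-\epsilon z-x^2-y^2.$$
The origin is now a local maximum of $f|N$. Treat minima symmetrically. This does not change $g(f)$ or $f|K$.

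Consider a thin slice of $N$ around each critical value of $f|N$ or $f|\partial N$. The component containing the critical point shrinks to a block with one trivial half. The other half is as follows.

- At an extremum on $\partial N$, it is a product on a disk, with no gate.
- At a saddle on $\partial N$, it is a product whose gates make up $Y$ cut along an arc.
- At an interior critical point, it has one handle, and its gates fill the face up to a collar.

The rest of $N$ shrinks to columns. This gives an exposed level stack.

**Step 2. Four moves.** Define the complexity of a stack to be the positive integer $\sum_B 5^{\,2-\chi(Y_B)}$. We repeatedly apply the first available move below. Each move lowers the complexity and yields an exposed level stack for a $(g,b)$-function.

*Move 1: a gate is a sphere.* It bounds a ball in $N$, which is a union of blocks and columns. We take the ball to include the column of this gate. Redefine $f$ on the ball to have a single critical point, and regard the ball as a 3-handle of the adjacent half-block. No genus-raising point is created, so $g(f)$ does not increase, by Lemma 1(a). At least one block disappears.

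*Move 2: a gate is a disk.* By the hypotheses on $N$, it cuts off a ball. Delete this ball together with the column of the gate. This is an isotopy of $N$. The gate becomes part of the surrounding terrace, and at least one block disappears.

*Move 3: a half-block is trivial.* Say it is the upper half of $B$. Its column leads to a gate $G$ in the lower face $F'$ of a block $B'$, at height $t$.

Taper $C^+$ so that the union of $B$, the column, and a collar $G\times[t,t+\epsilon]\subset B'$ is a longer copy of $C^-$. Inside this copy, raise all critical values into $(t,t+\epsilon)$. The part below height $t$ is now a product $F^-\times I$. Shrink it to the columns $Z^-\times I$.

The block $B$ has been absorbed into the lower half of $B'$, whose face is now $(F'-G)\cup F^-$. Each terrace of $F^-$ meets $\partial F^-=\partial G$, so it joins a terrace of $F'$. Hence the result is exposed.

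*Move 4: a block has a down curve $d$ and an up curve $u$ that are disjoint.* Write $Y_d$, $Y_u$, $Y_{du}$ for $Y$ surgered along $d$, along $u$, and along both. Surgery means cutting along an arc or compressing along a circle.

An exposed sphere component of a face is a gate. Since Move 1 is unavailable, Lemma 4 applies to both halves. Use the handle structures it provides, and put $Y$ at height $0$.

- If $d$ is a circle, raise its index 1 critical point to height $\epsilon$.
- If $d$ is an arc, delete from $N$ a thin neighbourhood of the vertical disk over $d$ between $F^-$ and height $\epsilon$. This is an isotopy, because the disk meets $\partial N$ in a single arc.

Treat $u$ symmetrically, using height $-\epsilon$. Since $d\cap u=\emptyset$, the two operations have disjoint supports.

The levels at heights $-2\epsilon$, $0$, $2\epsilon$ are now $Y_d$, $Y_{du}$, $Y_u$. Take the components of $Y_d$ and $Y_u$ as middle surfaces of new blocks, and join them by short columns on $Y_{du}$ minus a collar.

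The outer halves of the new blocks are the components of $C^\pm$ cut along the two disks. They are exposed, since a terrace is cut only along an arc that becomes part of the boundary of the face. The terraces of the inner halves are collars, possibly joined by a band, so these halves are exposed too.

There are at most four new blocks. Because $d$ and $u$ are essential, each new middle surface has larger Euler characteristic than $Y$. So the complexity drops.

**Step 3. The terminal stack.** When no move is available, every block is exposed, satisfies (T1), and has no trivial half and no disk or sphere gate. No face has a sphere component.

No middle surface is a disk, since such a block would have no gates and $N$ would be a ball. By Lemma 5, every block satisfies (T2). So Lemma 2 applies to every block.

An exposed terrace that is a disk is a whole component of a face. Thus a block whose faces have no disk component is taut.

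**Step 4. Removing disk components of faces.** Suppose $F^+$ has a disk component, lying over the circle $\delta\subset\partial Y$. The case of $F^-$ is symmetric. A circle parallel to $\delta$ is then an up curve. By (T1), the half $C^-$ is a product and every down arc has an end on $\delta$.

The surface $Y$ is not an annulus. Otherwise $F^+$ would be two disks, neither half would have a gate, and $N$ would be a ball.

Let $R$ be a terrace of $F^-=Y$ that is not a collar. Then $\chi(R)<0$, so $R$ contains a down arc from any chosen circle of $R\cap\partial Y$ to itself. Hence $R\cap\partial Y=\delta$. It follows that all other terraces of $F^-$ are collars, and that $F^+$ has no other disk component.

Let $\hat Y$ and $\hat R$ be $Y$ and $R$ with $\delta$ capped by a disk. By Lemma 4, we may take the lowest 2-handle of $C^+$ to be attached along a circle close to $\delta$. Just above this handle, the level of $B$ is the disjoint union of $\hat Y$ and a disk.

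Let $\hat C$ be the part of $C^+$ above $\hat Y$. The part above the disk is a ball without gates. So the closure of $B-\hat C$ is homeomorphic to $\hat Y\times I$. It contains vertical columns on $Z^-$, because $Z^-$ misses the attaching circle. Shrink it to these columns together with a thin collar of $\hat Y$.

This isotopy replaces $B$ by a level block $\hat B$ with middle surface $\hat Y$, upper half $\hat C$, and a product lower half with gates $Z^-$. The pairs $(\hat B,Z)$ and $(B,Z)$ are homeomorphic, and no other block changes. We check that $\hat B$ is taut.

- (T0) holds because $\chi(\hat R)\le0$ and the disk component of $F^+$ is gone.
- There are no down curves, since the lower half is a product and every circle of $\partial\hat Y$ lies in a collar terrace. This gives (T1) and one half of (T2).
- Suppose an up curve $u$ meets $\partial Z^-$ at most twice. Extend its disk vertically to a proper disk $D\subset\hat B$. By Lemma 2 for $B$, the circle $\partial D$ bounds a disk in $\partial\hat B$. By (T0), this disk contains no boundary circle of the lower face. So it meets that face in a disk bounded or cut off by $u$, although $u$ is essential. This proves the other half of (T2).

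After doing this wherever needed, all blocks are taut.

**Step 5. The bounds.** The surface $\partial N$ is now a union of vertical annuli and terraces, none of which is a disk. So every circle in which a generic level meets $\partial N$ is essential in $\partial N$.

We may assume that a given middle surface $Y$ lies in a component $L$ of a generic level. Then $L$ has genus at most $g$ by Lemma 1(a), and $|L\cap K|\le2b$.

In each disk component of the closure of $L-Y$, an innermost circle of intersection with $\partial N$ bounds a compressing disk of $\partial N$. So each such component contains at least two points of $K$, and there are at most $b$ of them. Therefore
$$\chi(Y)\ \ge\ \chi(L)-\tfrac12|L\cap K|\ \ge\ 2-2g-b. \tag{1}$$
This completes the proof of Proposition 6 and of Theorem B. ∎

## 5. Proof of Theorem A

Apply Theorem B with $g=1$ and $b=2$.

**Closed surfaces.** No gate is closed. A closed gate would be a level torus, and one of its two sides would lie in $W$ because $X$ is connected. By Lemma 1(c) it would compress in $W$, contradicting Theorem B.

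Suppose a face of a block has a closed component $T$. By (T0) and the genus bound, $T$ is a torus. It is not a gate, so it meets $S$. A parallel copy of $T$ inside the block separates $T$ from the rest of $\partial B$ in $S^3$, and it misses the connected surface $S$. So the rest of $\partial B$ misses $S$. As there are no closed gates, the block has no wall and its other face is empty.

Thus $Y$ is a torus, one half is a product, and the other is a solid torus. Condition (T2) for the meridian says $2kp\ge4$. This is type I.

**Surfaces with boundary.** In every other block, $Y$ has boundary and is not a disk. It has genus at most one and $\chi(Y)\ge-2$, so it is one of the five surfaces listed in II.

The faces have no disk or closed components, so $\chi(F)\le0$. A half with $n$ 2-handles has $\chi(F)=\chi(Y)+2n$. So either $n=0$, or $n=1$, $\chi(Y)=-2$ and $F$ consists of annuli. This gives types II and III.

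**The curves in type III.** Let $a$ be an up curve of a half with a single 2-handle. Let $E$ be the core disk of the handle, extended so that $\partial E=c\subset Y$. Isotope $a$ to meet $c$ minimally. We claim that $a$ misses $c$.

Regard $F$ as $Y$ cut along $c$ and capped by two copies $E_1,E_2$ of $E$. Suppose $a$ meets $c$. Remove circles of intersection between $E$ and a disk for $a$, and take an outermost arc as in Lemma 4. This gives a subarc of $a$ with both ends on one copy, say $E_1$, which cobounds a disk $U\subset F-\operatorname{int}E_1$ with an arc of $\partial E_1$.

By minimality $U$ contains $E_2$. Again by minimality, every subarc of $a$ leaving $E_2$ ends on $E_1$. So $a$ has more ends on $E_1$ than on $E_2$, which is absurd.

Now consider an essential curve of $Y$ that misses $c$. If it is a circle, it is an up curve exactly when it is trivial in $F$, by $\pi_1$-injectivity. If it is an arc that is inessential in $F$ or spans an annulus without gates, it can be isotoped in $F$ off the gates, so it is an up curve. If it spans an annulus containing a gate, its ends cannot be joined in $(\text{wall}\cup F)-Z$, so it is not an up curve. This is the description in III.

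**Counting.** Each block of type I contains a genus-changing critical point, so there are at most two.

Consider an upper 2-handle in a block of type III. By (1), the level component just below it is a torus $L$ containing four points of $K$.

- If $c$ is essential in $L$, there is no higher torus.
- Otherwise $c$ bounds a disk in $L$ that contains two complementary disks of $Y$, and hence all four points. The torus just above the handle then misses $K$. By Lemma 1(c), it separates $K$ from all higher tori.

In both cases (1) rules out any higher 2-handle in a block of type III. So these blocks contain at most one upper 2-handle in total, and likewise at most one lower 2-handle. Hence there are at most two of them.

Finally, blocks of types I–III are taut, so the converse follows from Theorem B. ∎

**The condition for pants.** Let $Y$ be a pair of pants, and let $n_i$ count the circles of $\partial Z^+\sqcup\partial Z^-$ parallel to the $i$-th boundary circle. The vertical disk over an essential arc from that circle to itself can be made to meet $\partial Z$ in $2n_i$ points. So tautness implies $n_i\ge2$, by Lemma 2.

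Conversely, suppose all $n_i\ge2$. An essential arc missing $Z^+$ can end only on boundary circles for which all $n_i$ parallel circles belong to $\partial Z^-$, and symmetrically. This gives (T2). It also gives (T1), because two disjoint essential arcs in a pair of pants always end on a common boundary circle.

**Corollary 7.** *Let $S$ be a meridionally incompressible surface of any genus for a 3-bridge knot. Then $W$ is isotopic to a level stack, for a (0,3)-function, whose blocks are*

- *annulus $\times\, I$, with at least two gates, or*
- *pants $\times\, I$, with all $n_i\ge2$,*

*where all gates have essential boundary circles. Every such stack has incompressible boundary.*

*Proof.* Theorem B gives planar middle surfaces with $\chi\ge-1$. By (T0) these are annuli or pairs of pants, and there are no 2-handles. ∎

The next corollary is an obstruction to being a (1,2)-knot that applies in every genus at least two.

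**Corollary 8.** *If $S$ is a meridionally incompressible surface of genus at least two for a (1,2)-knot, then $W$ contains an incompressible, $\partial$-incompressible annulus, pair of pants or one-holed torus.*

*Proof.* It suffices to find a gate with $\chi\ge-1$. Suppose there is none. Some terrace has $\chi<0$, say in an upper face. Then that half is a product without gates, so every essential arc of $Y$ is an up curve.

By (T1) there are no down curves. So the lower half is a product with one gate, of Euler characteristic $-2$, and its terraces are annuli. Take an essential arc of this gate with both ends on one peripheral circle, and extend it to $\partial Y$. It violates (T2). ∎

## 6. The knot side, examples, and the undecided case

### Proof of Theorem C

Condition (X) is equivalent to the incompressibility of $\partial\tilde X$ in $\tilde X$. Indeed, a compressing disk meeting $K$ at most once lifts to a compressing disk. Conversely, if $\partial\tilde X$ compresses, the equivariant loop theorem [MY] gives a compressing disk that is either disjoint from its image under the covering involution or invariant under it. This disk projects to a compressing disk meeting $K$ in no point or one point respectively.

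The "if" direction now follows from Theorem B.

Suppose $S$ is meridionally incompressible. Theorem B handles $W$. The double branched cover $M$ is a rational homology sphere, and it is irreducible because $K$ is prime [KT]. The bridge surface lifts to a Heegaard surface of genus at most $2g+b-1$.

The surface $\partial\tilde X$ is incompressible on both sides, so $\tilde X$ is irreducible. Apply Proposition 6 to $\tilde X\subset M$, with the empty set in place of $K$ and a $(2g+b-1,0)$-function. It gives $\chi(Y)\ge4-4g-2b$. ∎

### Examples in every genus at least two

Take a knot $J$ in (1,1)-position. Let $Y$ be the two-holed level torus in its exterior. Each side of $Y$ is a half-block with one 2-handle; call the attaching circles $c^\pm$.

At increasing heights, add level arcs $a_1,\dots,a_r$, with $r\ge1$, joining the two strands of $J$. Choose them so that:

- $a_i$ cannot be isotoped off $a_{i+1}$ in $Y$;
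- $a_1$ cannot be isotoped off any essential arc missing $c^-$;
- $a_r$ cannot be isotoped off any essential arc missing $c^+$.

Such arcs exist because the arc complex of $Y$ has infinite diameter, while the arcs missing $c^\pm$ form bounded sets.

Let $X$ be a regular neighbourhood of the resulting graph. It is a handlebody of genus $r+1$. Its exterior $W$ is a stack of two blocks of type III and $r-1$ blocks of type II, with gates $Y$ cut along the $a_i$.

An essential arc or non-peripheral circle that misses some essential arc outside the $i$-th gate can be isotoped off $a_i$. So the conditions above give (T1), and Lemma 5 gives (T2). Thus (W) holds.

Regard a neighbourhood of each $a_i$ as a four-valent vertex. Run two parallel strands along every edge. At each vertex, join each of the two lower edge-ends to each of the two upper edge-ends by a monotone strand. Adding half twists along edges makes the resulting link a knot $K$, which has two maxima.

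The Whitehead graph of $K$ at each vertex is a 4-cycle. After collapsing a maximal tree, the Whitehead graph is a single cycle, so it is connected and has no cut vertex. By Whitehead's lemma [S], $K$ is not conjugate into a proper free factor of $\pi_1X$. A compressing disk meeting $K$ at most once would put it in one, so (X) holds. Hence $\partial X$ is meridionally incompressible for the (1,2)-knot $K$.

### The case left open in [E2, Theorem 2.1]

Let $V_0\cup V_1$ be the genus one splitting of $S^3$. Let $\gamma_0\subset V_0$ be a curve with one maximum and one minimum in a collar of $\partial V_0$. Let $\gamma_1\subset V_1$ be a level curve of slope $\rho$ that winds at least twice around $V_1$. Join the maximum of $\gamma_0$ to $\gamma_1$ by a vertical arc $\alpha$, and let $W$ be the exterior of $\gamma_0\cup\alpha\cup\gamma_1$.

Eudave-Muñoz observes that when $\gamma_0$ is not level, $\partial W$ is sometimes compressible and sometimes not. He leaves the precise condition open.

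**Proposition 9.** *Let $L_\rho$ be the Dehn filling of $V_0$ along $\rho$. Then $\partial W$ is incompressible in $W$ if and only if the exterior of $\gamma_0$ in $L_\rho$ has incompressible boundary.*

*Proof.* The level torus containing $\gamma_1$ meets $W$ in an annulus $A$, with core $z$. This annulus cuts $W$ into two pieces. One is a solid torus in which $A$ winds at least twice; this is a good pair. The other is
$$B\cong V_0-\operatorname{int}N(\gamma_0\cup\alpha).$$
The graph $\gamma_0\cup\alpha$ slides to a trivial arc in $V_0$, so $B$ is a genus two handlebody. Attaching a 2-handle to $B$ along $z$ gives the exterior $E$ of $\gamma_0$ in $L_\rho$.

Suppose $\partial B-A$ is incompressible in $B$. Then no compressing disk of $\partial B$ misses $z$. None meets $z$ once, since the band sum of two copies along $z$ would be a compressing disk missing it. So $(B,A)$ is good, and $\partial W$ is incompressible by Lemma 3.

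Jaco's handle addition lemma [J] says that attaching a 2-handle to a manifold with compressible boundary, along a curve with incompressible complement, gives a manifold with incompressible boundary. So $\partial E$ is incompressible too.

Suppose instead that $\partial B-A$ compresses. This surface is the complement of an essential annulus in $\partial W$, so $\partial W$ compresses. Cutting $B$ along a compressing disk leaves one or two solid tori. It follows that $B$ has a non-separating compressing disk whose boundary misses $z$ and is not parallel to $z$. This disk compresses $\partial E$. ∎

## References

- [BSS] D. Bachman, S. Schleimer, E. Sedgwick, *Sweepouts of amalgamated 3-manifolds*, Algebr. Geom. Topol. 6 (2006).
- [CG] A. Casson, C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987), 275–283.
- [E1] M. Eudave-Muñoz, *Incompressible surfaces and (1,1)-knots*, arXiv:math/0201121.
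- [E2] M. Eudave-Muñoz, *Incompressible surfaces and (1,2)-knots*, Geom. Topol. Monogr. 12 (2007), 35–87.
- [EN] M. Eudave-Muñoz, M. Neumann-Coto, *Acylindrical surfaces in 3-manifolds and knot complements*, Bol. Soc. Mat. Mexicana 10 (2004).
- [G] D. Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987).
- [IOR] K. Ichihara, M. Ozawa, J. H. Rubinstein, *Thin position for incompressible surfaces in 3-manifolds*, arXiv:1511.00749.
- [J] W. Jaco, *Adding a 2-handle to a 3-manifold: an application to property R*, Proc. Amer. Math. Soc. 92 (1984), 288–292.
- [KT] P. K. Kim, J. Tollefson, *Splitting the PL involutions of nonprime 3-manifolds*, Michigan Math. J. 27 (1980).
- [M] J. Milnor, *Lectures on the h-cobordism theorem*, Princeton University Press, 1965.
- [MY] W. Meeks, S.-T. Yau, *The equivariant Dehn's lemma and loop theorem*, Comment. Math. Helv. 56 (1981).
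- [O] M. Ozawa, *Closed incompressible surfaces of genus two in 3-bridge knot complements*, arXiv:math/0702867.
- [S] J. Stallings, *Whitehead graphs on handlebodies*, in Geometric Group Theory Down Under, de Gruyter, 1999.
- [ST] M. Scharlemann, A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. 164 (1994).
- [TT] S. Taylor, M. Tomova, *The genus 1 bridge number of satellite knots*, arXiv:2401.01834.
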